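\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{ques}{Question}[section]

\begin{document}

\title{Word metrics at bounded distance from the asymptotic cone in every nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov asked whether a Cayley graph of a nilpotent group lies at bounded distance from its asymptotic cone. The known positive answers concern groups of class at most $2$. We give a positive answer for all the unitriangular groups $UT_m(\Z)$, generated by elementary matrices, and for lattices with horizontal generators in complex metabelian Carnot groups.

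The proof extends Stoll's comparison of word metrics with subFinsler metrics beyond class $2$. That comparison is known to fail in class $3$. We show that in every metabelian nilpotent group, and for every generating set, the missing inequality holds after a volume preserving automorphism is applied. This gives the conjectured growth asymptotics $cn^Q+O(n^{Q-1})$ for several families of unbounded rank and class. In the other direction, no word metric on a non-abelian free nilpotent group of class at least $3$ lies at bounded distance from a left invariant metric on the Mal'cev completion.
\end{abstract}

\section{Introduction}\label{sec1}

Throughout the paper, $\Gamma$ is a finitely generated torsion free nilpotent group of class $r$, and $N$ is its Mal'cev completion, with Lie algebra $\n$. We fix a finite symmetric generating set $S$, with word metric $\rho_S$ and balls $B_S(n)$. By Pansu's theorem \cite{pan}, the spaces $(\Gamma,\frac1n\rho_S)$ converge to a Carnot group with a subFinsler metric $d_\infty$, the asymptotic cone. Moreover $|B_S(n)|\sim cn^Q$ for some $c>0$ and some integer $Q$. For both statements one can ask whether the relative error is $O(\frac1n)$.

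\begin{ques}[Gromov \cite{gro}]\label{ques1}
Is $(\Gamma,\rho_S)$ $(1,C)$-quasi-isometric to its asymptotic cone for some $C>0$?
\end{ques}

\begin{ques}[A folklore conjecture, see \cite{bl}]\label{ques2}
Is $|B_S(n)|=cn^Q+O(n^{Q-1})$?
\end{ques}

The answer to Question \ref{ques1} is positive for free abelian groups by Burago \cite{bur}, for the Heisenberg group by Krat \cite{kra}, and for all non-singular groups of class $2$ by Tashiro \cite{tas}. Breuillard and Le Donne \cite{bl} showed that it is negative for a certain generating set of $\Z\times H_3(\Z)$. The answer to Question \ref{ques2} is positive in class $2$ by Stoll \cite{sto}. In higher class, general estimates were obtained in \cite{bl} and improved by Gianella \cite{gia}, whose speed of convergence is $O(n^{-1/r})$. See also \cite{bod} for the volume, and \cite{lnnr,lnt} for left invariant metrics on Lie groups. To our knowledge, no Cayley graph of a group of class at least $3$ was known to satisfy the conclusion of Question \ref{ques1}.

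We answer both questions for the group $UT_m(\Z)$ of upper unitriangular integer matrices, which has class $m-1$.

\begin{thm}\label{thm1}
Let $m\geq2$, and let $S$ be a finite symmetric generating set of $UT_m(\Z)$ which consists of elementary matrices $I+kE_{ij}$. Then $\rho_S-d_\infty$ is bounded. In particular $(UT_m(\Z),\rho_S)$ is $(1,C)$-quasi-isometric to its asymptotic cone, the speed of convergence is $O(\frac1n)$, and $|B_S(n)|=cn^Q+O(n^{Q-1})$.
\end{thm}

The results of \cite{sto} and \cite{tas} pass through the \emph{Stoll metric} $d_S$ on $N$, which is defined like $\rho_S$ but with real exponents (see Section \ref{sec22}). Stoll proved that $\rho_S-d_S$ is bounded when $r\leq2$. Breuillard and Le Donne \cite{bl} conjectured the same for every $r$, and Bodart \cite{bod} found a counterexample with $r=3$. Our main theorem is a corrected form of that conjecture, valid under the following condition.

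\begin{dfn}
The set $S$ is called admissible if, for every $s\in S$, the subgroup $[s,\Gamma]$ generated by the commutators $[s,\gamma]$, $\gamma\in\Gamma$, is abelian.
\end{dfn}

Every generating set of a metabelian group is admissible, and groups of class $3$ are metabelian. A set is also admissible if each of its elements has abelian normal closure. This is the case in Theorem \ref{thm1}, where the derived length is unbounded.

\begin{thm}\label{thm2}
Suppose that $S$ is admissible. Then there are a unipotent automorphism $\Phi$ of $N$ and $C>0$ such that for all $\gamma\in\Gamma$,
\begin{equation}\label{eqmain}
d_S(\gamma)\leq\rho_S(\gamma)\leq d_S(\Phi^{-1}(\gamma))+C.
\end{equation}
Moreover $\rho_S(\gamma)\leq d_S(\gamma)+C\,d_S(\gamma)^{1/3}$, and
\begin{equation}\label{eqvol}
\vol B_{d_S}(n-C)\leq|B_S(n)|\leq\vol B_{d_S}(n+C),
\end{equation}
where $\vol$ is the Haar measure for which $\Gamma$ has covolume $1$.
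\end{thm}

In many cases the automorphism can be removed. We call $N$ \emph{balanced} if every function $g\mapsto\ell(\Ad g)$, with $\ell$ a linear form on $\operatorname{End}(\n)$, is either constant or unbounded below. Groups of class $2$ are balanced, since $\Ad(\exp X)=1+\ad X$. The group $UT_4(\R)$ is balanced too, since $\Ad g$ is affine in each entry of $g$ separately. We write $\n=\n^1\supset\n^2\supset\cdots$ for the lower central series.

\begin{thm}\label{thm3}
The difference $\rho_S-d_S$ is bounded in each of the following cases.
\begin{itemize}
\item[(a)] Every $s\in S$ has abelian normal closure.
\item[(b)] $N$ is a complex Lie group and $S$ is admissible.
\item[(c)] $N$ is metabelian and balanced.
\item[(d)] $r=3$, and $[X,\n^2]=\n^3$ for every $X\in\n\setminus\n^2$.
\end{itemize}
If in addition $N$ is a Carnot group and $S$ is horizontal, then $(\Gamma,\rho_S)$ is $(1,C)$-quasi-isometric to its asymptotic cone.
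\end{thm}

Each of (a) and (c) contains Stoll's theorem. Condition (d) is the analogue, one layer deeper, of the non-singularity used in \cite{tas}. For Question \ref{ques2} the automorphism does no harm, because it preserves the volume.

\begin{thm}\label{thm4}
We have $|B_S(n)|=cn^Q+O(n^{Q-1})$ in each of the following cases.
\begin{itemize}
\item[(a)] Every $s\in S$ has abelian normal closure.
\item[(b)] $N$ is a Carnot group, and $S$ is horizontal and admissible.
\end{itemize}
\end{thm}

In (a), the group $N$ need not be a Carnot group. Case (b) includes all metabelian Carnot groups with horizontal generators. Examples are the free nilpotent groups of class $3$ and the free metabelian nilpotent groups of every class, in every rank, with their free generators.

Breuillard and Le Donne \cite{bl} also raised the problem of whether \emph{some} left invariant metric on $N$ lies at bounded distance from $\rho_S$. The next theorem answers it negatively, for all generating sets at once. It also shows that the exponent $\frac13$ in Theorem \ref{thm2} is sharp and that $\Phi$ cannot be omitted.

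\begin{thm}\label{thm5}
Suppose that $N$ surjects onto the real Engel group, and let $S$ be arbitrary.
\begin{itemize}
\item[(a)] The difference $\rho_S-d_S$ is unbounded.
\item[(b)] Suppose moreover that the image of $\Gamma$ is a lattice. Then for every continuous left invariant metric $d$ on $N$ there is $c>0$ such that
$$\max_{\gamma\in B_S(n)}|\rho_S(\gamma)-d(\gamma)|\geq cn^{1/3}\quad\text{for all large }n.$$
\end{itemize}
\end{thm}

Part (b) applies to every free nilpotent group of rank at least $2$ and class at least $3$. Theorems \ref{thm3} and \ref{thm5} together decide the conjecture of Breuillard and Le Donne for the model filiform groups over number fields.

\begin{cor}\label{cor1}
Let $\mathcal O$ be the ring of integers of a number field $K$, and let $r\geq3$. Let $\Gamma=\mathcal O\ltimes\{p\in\mathcal O[u]\mid\deg p<r\}$, where $\mathcal O$ acts by translation of the variable. If $K$ is totally imaginary, then $\rho_S-d_S$ is bounded for every $S$. Otherwise it is unbounded for every $S$.
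\end{cor}

\begin{rmk}
To prove Theorem \ref{thm2} we turn a word with real exponents into one with integer exponents, treating one letter $s$ at a time.
\begin{enumerate}
\item Add one random number to all the partial sums of the exponents of $s$, and round down. The first $r$ moments of the rounding error do not depend on the number being rounded.
\item Since $[s,\Gamma]$ is abelian, the errors add up. Their expectation is described by an automorphism of $N$ which does not depend on the word.
\item Realize this expectation, up to boundedly many bounded errors along the word, by switching a bounded number of times between outcomes.
\item Move the remaining errors to the end of the word by inserting boundedly many letters.
\end{enumerate}
The first step is the dithering technique of signal processing \cite{gs}. The last two steps use a cutting lemma of Borsuk--Ulam type, in the spirit of \cite{bur}.
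\end{rmk}

\begin{rmk}
We do not classify the pairs $(\Gamma,S)$ for which Question \ref{ques1} has a positive answer. The second step above needs admissibility. Also, Theorem \ref{thm5} concerns the inclusion $\Gamma\subset N$, and makes no claim about other $(1,C)$-quasi-isometries.
\end{rmk}

\section{The Stoll metric and the asymptotic cone}\label{sec2}

We first fix notation and recall some standard facts. An element or a number is called \emph{bounded} if it stays in a compact set which does not depend on the word or group element under consideration. The letters $C$ and $c$ denote positive constants of the same kind.

\subsection{Nilpotent Lie groups and abelian normal subgroups}\label{sec21}

We write $g^t=\exp(t\log g)$ for $g\in N$. The following is part of Mal'cev's theory, see \cite[Chapter 5]{cg}.

\begin{fact}\label{fact1}
Let $\Lambda$ be a normal subgroup of $\Gamma$, and $J\subset N$ its Mal'cev completion. Then $J$ is normal in $N$, and it is abelian if $\Lambda$ is. For every $k$, the group $\Gamma$ meets $J\cap\exp(\n^k)$ in a lattice.
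\end{fact}

The subgroup $[s,\Gamma]$ is normal in $\Gamma$, and we denote its completion by $J_s$. The image of $s$ in $N/J_s$ commutes with a lattice, so it is central. Hence all the $s^t$ are central modulo $J_s$.

Let $J$ be a connected abelian normal subgroup of $N$. We identify $J$ with its Lie algebra, and write $e^a$ when $a\in J$ is used as a group element. The action of $\Ad(g)$ on $J$ depends only on the coset $gJ$. For $a_i\in J$ and $g_i\in N$ we have
\begin{equation}\label{eqins}
(e^{a_1}g_1)\cdots(e^{a_m}g_m)=\exp\Big(\sum_{i=1}^m\Ad(g_1\cdots g_{i-1})a_i\Big)\,g_1\cdots g_m.
\end{equation}

\noindent\underline{Averages of automorphisms}\\
A smooth map $\Psi(g)=e^{z(g)}g$ with $z:N\to J$ is a homomorphism if and only if $z$ is a cocycle, that is,
$$z(gh)=z(g)+\Ad(g)z(h).$$
This condition is linear in $z$, and the differential of $\Psi$ at the identity is $1+dz$. Hence homomorphisms which induce the identity on $N/J$ can be averaged, by averaging their cocycles. The differential of the average is the average of the differentials. We identify an endomorphism of $N$ with its differential.

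\subsection{Real words and the Stoll metric}\label{sec22}

A \emph{real word} is an expression $w=s_1^{t_1}\cdots s_m^{t_m}$ with $s_i\in S$ and $t_i\geq0$. The factors are its \emph{syllables}, its length is $|w|=\sum t_i$, and its value in $N$ is denoted by $\overline w$. A letter is \emph{integral} in $w$ if all its exponents are integers. Here $s$ and $s^{-1}$ count as different letters. Set
$$d_S(g)=\inf\{|w|\mid\overline w=g\},\qquad d_S(g,h)=d_S(g^{-1}h).$$
This is the left invariant subFinsler metric whose unit ball in $\n$ is the convex hull of $\log S$, see \cite{sto,bl}. It is proper and induces the usual topology. Clearly $d_S\leq\rho_S$ on $\Gamma$.

\begin{fact}\label{fact2}
\begin{itemize}
\item[(a)] For $X\in\n^k$ we have $d_S(\exp X)\leq C(1+|X|)^{1/k}$.
\item[(b)] For every lattice $\Gamma'\subset N$ of covolume $1$, there is $C$ such that
$$\vol B_{d_S}(n-C)\leq|\Gamma'\cap B_{d_S}(n)|\leq\vol B_{d_S}(n+C).$$
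\end{itemize}
\end{fact}

Part (a) is Guivarc'h's estimate, see \cite{bre}. Part (b) follows by tiling $N$ with the left translates of a bounded fundamental domain.

\subsection{The asymptotic cone}\label{sec23}

We say that $N$ is a \emph{Carnot group} if a decomposition $\n=V_1\oplus\cdots\oplus V_r$ with $[V_1,V_k]=V_{k+1}$ and $V_{r+1}=0$ is given. Let $\pi:\n\to V_1$ be the projection. Pansu's theorem identifies the asymptotic cone with $(N,d_\infty)$, where $d_\infty$ is defined as in Section \ref{sec22} from the set $\exp\pi(\log S)$. The dilations of $N$ give $\vol B_{d_\infty}(n)=cn^Q$, with $Q=\sum k\dim V_k$.

The set $S$ is \emph{horizontal} if $\log S\subset V_1$. In this case $d_S=d_\infty$.

If $\rho_S-d_\infty$ is bounded, then the inclusion $\Gamma\to(N,d_\infty)$ is a $(1,C)$-quasi-isometry. Since the Cayley graph and the cone are geodesic spaces, this implies
$$d_{GH}\big(B_{\frac1n\rho_S}(1),B_{d_\infty}(1)\big)=O(n^{-1}).$$

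\section{Rounding the exponents of one letter}\label{sec3}

Let $U_0,\dots,U_r$ be independent random variables, uniformly distributed on $[0,1]$. Set
$$\theta=U_1+\cdots+U_r-\frac{r-1}2,$$
and let $\nu$ be the law of $\theta-U_0$. It has mean zero.

Fix $s\in S$ such that $J=J_s$ is abelian. For $\beta\in\R$, define the cocycle $z_\beta:N\to J$ by $s^\beta gs^{-\beta}=e^{z_\beta(g)}g$. By the Baker--Campbell--Hausdorff formula, $z_\beta(g)$ is a polynomial in $\beta$ of degree at most $r$. Set
$$z_\nu=\int z_\beta\,d\nu(\beta),\qquad\Phi_s(g)=e^{z_\nu(g)}g.$$
By Section \ref{sec21}, $\Phi_s$ is a homomorphism, and
\begin{equation}\label{eqphi}
\Phi_s=\int\Ad(s^\beta)\,d\nu(\beta)=1+\sum_{k\geq2}\frac{1}{k!}\Big(\int\beta^kd\nu\Big)(\ad\log s)^k.
\end{equation}
Thus $\Phi_s$ is an automorphism which induces the identity modulo $J\cap\exp(\n^3)$. This section is devoted to the following statement.

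\begin{prop}\label{prop1}
There is $C>0$ such that for every real word $w$ there is a real word $w'$ with the following properties.
\begin{itemize}
\item[(1)] $|w'|\leq|w|+C$.
\item[(2)] $d_S(\overline{w'},\Phi_s(\overline w))\leq C$.
\item[(3)] The letter $s$ is integral in $w'$, and so is every letter which is integral in $w$.
\end{itemize}
\end{prop}

\begin{ex}[The Engel group]\label{ex1}
The Engel group consists of the pairs $(x,p)$, where $x\in\R$ and $p$ is a real polynomial of degree at most $2$ in a variable $u$, with the product
$$(x,p)(x',p')=\big(x+x',\ p+p'(\,\cdot+x)\big).$$
Let $a=(1,0)$ and $b=(0,-u^2)$, and let $n$ be even. The real word $a^{1/2}b^na^{-1/2}$ has the value $(0,-n(u+\frac12)^2)$. Rounding $\frac12$ down for half of the time and up for the other half gives
$$b^{n/2}ab^{n/2}a^{-1}=\Big(0,\ -n\big(u+\tfrac12\big)^2-\frac n4\Big).$$
The defect is $n$ times the variance of the rounding error. It is a central element of length about $n^{1/3}$. The variance cannot be made zero, but it can be made the same for all real exponents. The defect is then described by the automorphism $\Phi_a(x,p)=(x,p*\nu)$.
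\end{ex}

We need three lemmas. The first one is known in the theory of quantization \cite{gs}.

\begin{lem}\label{lem1}
For every polynomial $P$ of degree at most $r$ and every $\tau\in\R$,
$$\E\,P\big(\lfloor\tau+\theta\rfloor-\tau\big)=\int P\,d\nu.$$
\end{lem}

\begin{proof}
We have $\lfloor\tau+\theta\rfloor-\tau=\theta-V$, where $V$ is the fractional part of $\tau+\theta$. Expand $P(\theta-V)$ into monomials in $U_1,\dots,U_r,V$. A monomial which contains $V$ omits some $U_j$, since its degree is at most $r$. Conditionally on the $U_i$ with $i\neq j$, the variable $V$ is uniform on $[0,1]$. Hence no monomial changes its expectation when $V$ is replaced by $U_0$.
\end{proof}

The second lemma replaces a convex combination of sequences by a concatenation of boundedly many of their pieces.

\begin{lem}\label{lem2}
For all $D$ and $L$ there is $K$ with the following property. Let $v_{ij}\in\R^D$ for $1\leq i\leq m$ and $1\leq j\leq L$, and let $\lambda_j\geq0$ with $\sum\lambda_j=1$. Then there are a sequence $j(1),\dots,j(m)$ which changes its value at most $K$ times, a set $I$ of at most $K$ indices, and numbers $\epsilon_{ij}\in[-1,1]$, such that
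$$\sum_{j=1}^L\lambda_j\sum_{i=1}^mv_{ij}=\sum_{i=1}^mv_{i,j(i)}+\sum_{i\in I}\sum_{j=1}^L\epsilon_{ij}v_{ij}.$$
\end{lem}

\begin{proof}
We use the theorem of Stromquist and Woodall \cite{sw}: given $q$ finite non-atomic measures on an interval and $\lambda\in[0,1]$, some union of at most $q$ subintervals carries exactly the fraction $\lambda$ of each measure.

Let $v_j:[0,m)\to\R^D$ be equal to $v_{ij}$ on $[i-1,i)$. Take as densities the positive and negative parts of all the coordinates of all the $v_j$. Apply the theorem $L-1$ times, each time to the remaining intervals placed end to end. We obtain a partition $A_1,\dots,A_L$ of $[0,m)$, with a number of cut points bounded in terms of $D$ and $L$, such that
$$\int_{A_j}v_j=\lambda_j\int_0^mv_j\quad\text{for all }j.$$
Let $I$ be the set of $i$ such that $(i-1,i)$ contains a cut point. Let $A_{j(i)}$ be the part which contains the points immediately to the right of $i-1$. Summing over $j$ gives the formula.
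\end{proof}

The third lemma moves a bounded error from any point of a path to its end, at the price of boundedly many insertions of lattice elements.

\begin{lem}\label{lem3}
For every $R>0$ there is $K$ with the following property. Let $g_0,\dots,g_l\in N$ satisfy $d_S(g_p,g_{p+1})\leq1$ for all $p$. Then for every $i$, and every $a\in J$ with $|a|\leq R$, we can write
$$\Ad(g_i)a=\sum_{j=1}^K\Ad(g_{i_j})\gamma_j+\Ad(g_l)b,$$
where $\gamma_j\in\Gamma\cap J$ and $b\in J$ have norm at most $K$.
\end{lem}

\begin{proof}
We prove this for $a\in J\cap\n^k$ by descending induction on $k$. For $k>r$ there is nothing to prove.

Expand $a$ in a fixed basis of the lattice $\Gamma\cap J\cap\n^k$. The integer parts of the coefficients give a term of the required form. So it is enough to treat $a=\lambda\gamma$, where $\gamma$ is a basis vector and $0\leq\lambda\leq1$. Set
$$v_p=\Ad(g_p)\gamma-\Ad(g_{p+1})\gamma=\Ad(g_p)a_p,\qquad a_p=\gamma-\Ad(g_p^{-1}g_{p+1})\gamma.$$
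The $a_p$ are bounded elements of $J\cap\n^{k+1}$, and
$$\Ad(g_i)\lambda\gamma=\lambda\sum_{p=i}^{l-1}v_p+\Ad(g_l)\lambda\gamma.$$
Apply Lemma \ref{lem2} to the two sequences $(v_p)$ and $(0)$, with the weights $\lambda$ and $1-\lambda$. It expresses $\lambda\sum v_p$ as the sum of the $v_p$ over boundedly many intervals, plus boundedly many terms $\Ad(g_p)\epsilon_pa_p$ with $|\epsilon_p|\leq1$. The sum over an interval telescopes to $\Ad(g_p)\gamma-\Ad(g_{p'})\gamma$, which has the required form. The other terms are covered by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $g=\overline w$. After splitting syllables and adding trivial ones, we can write
$$w=s^{t_1}u_1s^{t_2}u_2\cdots s^{t_m}u_m,\qquad t_i\geq0,$$
where each $u_i$ is a power of a letter other than $s$, with exponent in $[0,1]$. We take this exponent to be $0$ or $1$ whenever the letter is integral in $w$. Set
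$$\tau_i=t_1+\cdots+t_i,\qquad h_i=s^{\tau_i}u_is^{-\tau_i},\qquad p_i=h_1\cdots h_{i-1}s^{\tau_i}.$$
Then $g=h_1\cdots h_ms^{\tau_m}$, and $p_i$ is the value of the part of $w$ which precedes $u_i$.

For a sequence of integers $k=(k_1,\dots,k_m)$, set $k_0=0$ and
$$w_k=s^{k_1-k_0}u_1s^{k_2-k_1}u_2\cdots s^{k_m-k_{m-1}}u_m.$$
A negative power of $s$ is read as a power of the letter $s^{-1}$. Every $w_k$ satisfies (3). Put $\beta_i=k_i-\tau_i$. By (\ref{eqins}),
\begin{equation}\label{eqwk}
\overline{w_k}=\Big(\prod_{i=1}^ms^{\beta_i}h_is^{-\beta_i}\Big)s^{k_m}=\exp\Big(\sum_{i=1}^mP_i(\beta_i)\Big)\,g\,s^{\beta_m},
\end{equation}
where
$$P_i(\beta)=\Ad(h_1\cdots h_{i-1})z_\beta(h_i)=\Ad(p_i)z_\beta(u_i).$$
Since $z_\beta$ is a cocycle which vanishes on the powers of $s$, we have $\sum_iP_i(\beta)=z_\beta(g)$. Therefore Lemma \ref{lem1} gives
$$\E\sum_{i=1}^mP_i\big(\lfloor\tau_i+\theta\rfloor-\tau_i\big)=z_\nu(g).$$

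The random vector on the left takes finitely many values in $J$. By Carath\'eodory's theorem, $z_\nu(g)$ is a convex combination of $L=\dim J+1$ of them, corresponding to values $\theta_1,\dots,\theta_L$ of $\theta$. Apply Lemma \ref{lem2} to this combination, with
$$v_{ij}=P_i\big(\lfloor\tau_i+\theta_j\rfloor-\tau_i\big),$$
and choose $k_i=\lfloor\tau_i+\theta_{j(i)}\rfloor$. Then $|\beta_i|\leq r$ for all $i$, and
\begin{equation}\label{eqerr}
z_\nu(g)=\sum_{i=1}^mP_i(\beta_i)+\sum_{i\in I}\Ad(p_i)a_i,
\end{equation}
where $|I|$ and the $a_i\in J$ are bounded.

We estimate the length. Since $\tau_i$ is non-decreasing, $k_i<k_{i-1}$ can happen only if $i=1$ or $j(i)\neq j(i-1)$, and then $k_{i-1}-k_i\leq2r$. Hence
$$\sum_i|k_i-k_{i-1}|\leq k_m+C\leq\tau_m+C+r,$$
and so $|w_k|\leq|w|+C+r$.

It remains to account for the last sum in (\ref{eqerr}). Split the powers of $s^{\pm1}$ between the $u_i$ in $w_k$ into single letters. Let $g_0,\dots,g_l=\overline{w_k}$ be the values of the successive prefixes of the resulting word. They satisfy $d_S(g_p,g_{p+1})\leq1$. Let $q_i$ be the value of the prefix which precedes $u_i$. As in (\ref{eqwk}), $q_i\in Jp_is^{\beta_i}$. Thus
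$$\Ad(p_i)a_i=\Ad(q_i)a_i',\qquad\text{where }a_i'=\Ad(s^{-\beta_i})a_i\text{ is bounded}.$$
By Lemma \ref{lem3},
$$\sum_{i\in I}\Ad(p_i)a_i=\sum_j\Ad(g_{i_j})\gamma_j+\Ad(g_l)b,$$
with boundedly many bounded $\gamma_j\in\Gamma\cap J$ and a bounded $b\in J$.

For each $j$, insert into $w_k$, after the prefix $g_{i_j}$, a shortest word in $S$ which represents $\gamma_j$. Call the result $w'$. It satisfies (1) and (3). By (\ref{eqins}),
$$\overline{w'}=\exp\Big(\sum_j\Ad(g_{i_j})\gamma_j\Big)\overline{w_k}.$$
Together with (\ref{eqwk}) and (\ref{eqerr}), this gives
$$\Phi_s(g)=e^{z_\nu(g)}g=\overline{w'}\,e^b\,s^{-\beta_m},$$
which proves (2).
\end{proof}

\section{Proof of the main theorems}\label{sec4}

We shall use the following subdivision twice. Every $g\in N$ can be written as
\begin{equation}\label{eqsub}
g=g_1\cdots g_m,\qquad d_S(g_i)\leq1,\qquad1\leq m\leq d_S(g)+2.
\end{equation}

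\begin{proof}[Proof of Theorem \ref{thm2}]
Let $S=\{s_1,\dots,s_q\}$ and $\Phi=\Phi_{s_q}\circ\cdots\circ\Phi_{s_1}$. This automorphism is trivial on $\n/\n^2$, hence on every $\n^k/\n^{k+1}$. So it is unipotent and preserves the Haar measure.

Given $\gamma\in\Gamma$, choose a real word with value $\Phi^{-1}(\gamma)$ and length at most $d_S(\Phi^{-1}(\gamma))+1$. Apply Proposition \ref{prop1} for $s_1,\dots,s_q$ in turn. Each $\Phi_{s_i}$ maps bounded elements to bounded elements. So we obtain a word with integer exponents, of length at most $d_S(\Phi^{-1}(\gamma))+C$, whose value is $\gamma b$ for some bounded $b$. Then $b$ lies in a fixed finite subset of $\Gamma$, and (\ref{eqmain}) follows.

By (\ref{eqmain}),
$$\Phi\big(\Phi^{-1}(\Gamma)\cap B_{d_S}(n-C)\big)\subset B_S(n)\subset\Gamma\cap B_{d_S}(n).$$
Both $\Gamma$ and $\Phi^{-1}(\Gamma)$ have covolume $1$, so Fact \ref{fact2}(b) gives (\ref{eqvol}).

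For the remaining estimate, fix $s\in S$ and write $\Phi_s^{-1}(g)=e^{z(g)}g$. The cocycle $z$ takes values in $J_s\cap\n^3$. With the notation of (\ref{eqsub}),
$$z(g)=\sum_{i=1}^m\Ad(g_1\cdots g_{i-1})z(g_i).$$
By Carath\'eodory's theorem this equals $\sum t_i\Ad(g_1\cdots g_{i-1})z(g_i)$, where $0\leq t_i\leq m$ and at most $\dim N+1$ of the $t_i$ are non-zero. Hence $\Phi_s^{-1}(g)=\prod_ie^{t_iz(g_i)}g_i$ by (\ref{eqins}). Now Fact \ref{fact2}(a) gives
$$d_S(\Phi_s^{-1}(g))\leq d_S(g)+C(1+d_S(g))^{1/3}.$$
Apply this $q$ times and use (\ref{eqmain}). Since $d_S$ is bounded away from zero on $\Gamma\setminus\{id\}$, the estimate follows.
\end{proof}

To remove $\Phi$, we show that convex combinations of inner automorphisms increase the Stoll metric by at most a constant.

\begin{lem}\label{lem4}
Let $J$ be a connected abelian normal subgroup of $N$, and let $b_1,\dots,b_L\in N$ be central modulo $J$. Let $\Psi=\sum\lambda_j\Ad(b_j)$ be a convex combination. Then there is $C$ such that $d_S(\Psi(g))\leq d_S(g)+C$ for all $g\in N$.
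\end{lem}

\begin{proof}
Let $z_j$ be the cocycle of the conjugation by $b_j$, so that $\sum\lambda_jz_j$ is the cocycle of $\Psi$. Subdivide $g$ as in (\ref{eqsub}), and apply Lemma \ref{lem2} to $v_{ij}=\Ad(g_1\cdots g_{i-1})z_j(g_i)$. By (\ref{eqins}),
$$\Psi(g)=\prod_{i=1}^me^{a_i}\,b_{j(i)}\,g_i\,b_{j(i)}^{-1},$$
where the $a_i\in J$ are bounded and vanish for $i\notin I$. All but boundedly many of the factors $b_{j(i)}^{\pm1}$ cancel. Hence $d_S(\Psi(g))\leq m+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In all four cases $S$ is admissible. By (\ref{eqmain}), it is enough to show that for every $s\in S$,
\begin{equation}\label{eqgoal}
d_S(\Phi_s^{-1}(g))\leq d_S(g)+C\quad\text{for all }g\in N.
\end{equation}

In case (a) we have $(\ad\log s)^2=0$, so $\Phi_s$ is the identity by (\ref{eqphi}).

In case (b), set $H=\exp(\C\log s)$ and $J=J_s$. Since $[i\log s,Y]=[\log s,iY]\in J_s$ for all $Y\in\n$, the group $H$ is central modulo $J$. In case (c), the same holds for $H=N$ and $J=[N,N]$.

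In both cases, a linear form on $\operatorname{End}(\n)$ which is bounded below on $\Ad(H)$ is constant there. In case (c) this is the hypothesis. In case (b) it holds because the form restricts to the real part of a complex polynomial on $\C$. By the separation theorem, the convex hull of $\Ad(H)$ coincides with its affine hull $\mathcal A$. Now $\mathcal A$ is closed under products and contains $1$ and $\Phi_s$. The map
$$\Phi_s^{-1}=\sum_{k=0}^{r}(1-\Phi_s)^k$$
is an affine combination of powers of $\Phi_s$, so it belongs to $\mathcal A$. Thus it is a convex combination of elements of $\Ad(H)$, and Lemma \ref{lem4} gives (\ref{eqgoal}).

In case (d), $\Phi_s^{-1}$ is the identity modulo the central subgroup $\exp(\n^3)$. Hence $\Phi_s^{-1}(g)=g\exp(Tv)$, where $v$ is the image of $\log g$ in $\n/\n^2$ and $T:\n/\n^2\to\n^3$ is linear. For every unit vector $v$, the map $a\mapsto[a,v]$ from $\n^2$ to $\n^3$ is onto. By compactness of the unit sphere and homogeneity, for every $v$ there is a bounded $a\in\n^2$ with $[a,v]=Tv$. Then $\Phi_s^{-1}(g)=\exp(a)\,g\exp(-a)$, which gives (\ref{eqgoal}).

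The last assertion of the theorem follows from $d_S=d_\infty$.
\end{proof}

The next lemma extends Stoll's bound on the number of syllables \cite{sto}. No such bound holds for general generating sets in class $3$ \cite{sto2}.

\begin{lem}\label{lem5}
Suppose that every $s\in S$ has abelian normal closure. Then every real word has the same value and the same length as a real word with at most $|S|(\dim N+1)$ syllables.
\end{lem}

\begin{proof}
Fix $s$ and write $w=s^{t_1}u_1\cdots s^{t_m}u_m$, where the subwords $u_i$ do not contain the letter $s$. Apply (\ref{eqins}) in the completion of the normal closure of $s$. We get
$$\overline w=\exp\Big(\sum_it_iv_i\Big)\,\overline{u_1\cdots u_m},\qquad v_i=\Ad(\overline{u_1\cdots u_{i-1}})\log s.$$
The $v_i$ do not depend on the $t_i$. By Carath\'eodory's theorem, we can change the $t_i\geq0$, keeping $\sum t_iv_i$ and $\sum t_i$, so that at most $\dim N+1$ of them are non-zero. The other syllables are untouched. Do this for each letter in turn.
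\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By (\ref{eqvol}), it is enough to prove that $\vol B_{d_S}(n)=cn^Q+O(n^{Q-1})$ for real $n\to\infty$. In case (b) this holds without error term, because $d_S=d_\infty$.

In case (a), Lemma \ref{lem5} provides a fixed sequence of letters $s_1,\dots,s_K$ such that
$$B_{d_S}(n)=\{s_1^{nt_1}\cdots s_K^{nt_K}\mid t\in\Delta\},\qquad\Delta=\Big\{t\in\R_{\geq0}^K\ \Big|\ \sum t_i\leq1\Big\}.$$
Choose subspaces $W_k$ with $\n^k=W_k\oplus\n^{k+1}$, and let $\delta_\epsilon$ act on $W_k$ as multiplication by $\epsilon^k$. Its determinant is $\epsilon^Q$. The $W_k$-component of $\log(s_1^{t_1}\cdots s_K^{t_K})$ is a polynomial in $t$ of degree at most $k$. Therefore
$$f(t,\epsilon)=\delta_\epsilon\log\big(s_1^{t_1/\epsilon}\cdots s_K^{t_K/\epsilon}\big)$$
is a polynomial in $(t,\epsilon)$. Set $A_\epsilon=f(\Delta,\epsilon)$ for $0\leq\epsilon\leq1$. The Haar measure is a Lebesgue measure on $\n$, so $\vol B_{d_S}(n)=n^Q\vol A_{1/n}$.

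Identify $\n$ with $\R^D$. For $0\leq j\leq D$ and $0\leq\epsilon,\eta\leq1$, consider the sets
$$A_\epsilon+\big([-\eta,\eta]^j\times\{0\}\big).$$
They form a uniformly bounded semialgebraic family. Hence their intersections with lines have a bounded number of components \cite{bcr}. By Fubini's theorem, passing from $j$ to $j+1$ increases the volume by at most $C\eta$. Thus
$$\vol\big(A_\epsilon+[-\eta,\eta]^D\big)\leq\vol A_\epsilon+C\eta.$$
The Hausdorff distance between $A_\epsilon$ and $A_0$ is $O(\epsilon)$, so $\vol A_\epsilon=\vol A_0+O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The normal closure of $I+kE_{ij}$ lies in the subgroup
$$I+\operatorname{span}\{E_{ab}\mid a\leq i,\ b\geq j\},$$
which is abelian because $i<j$. Hence Theorem \ref{thm4}(a) gives the volume estimate, and $\rho_S-d_S$ is bounded by Theorem \ref{thm3}(a).

The group $UT_m(\R)$ is a Carnot group, with $V_k$ the $k$-th superdiagonal. Each element of $S$ is either horizontal or contained in $[N,N]$, and $d_\infty$ is defined by the horizontal ones. Thus $d_S\leq d_\infty$. If $s\in S$ is not horizontal, then $d_\infty(s^t)\leq C(1+t)^{1/2}\leq t+C'$ for all $t\geq0$. By Lemma \ref{lem5} we need only consider words with boundedly many syllables, so $d_\infty\leq d_S+C$. The remaining assertions follow from Section \ref{sec23}.
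\end{proof}

\section{Groups with an Engel quotient}\label{sec5}

In this section we prove Theorem \ref{thm5}. The obstruction is the positive variance seen in Example \ref{ex1}. It is of the same kind as the one used for particular generating sets in \cite{sto2} and \cite{bod}. To treat all generating sets, we locate it by an extremal problem.

Write $(x_g,p_g)$ for the image of $g\in N$ in the Engel group, and let $-y_g$ be the coefficient of $u^2$ in $p_g$. Then $g\mapsto(x_g,y_g)$ is a homomorphism onto $\R^2$. The convex hull of the image of $S$ is a polygon which contains $0$ in its interior. Let $ay+bx=1$ be a supporting line at the point where its boundary meets the positive $y$-axis. Then $a>0$, and
$$(x,p)\mapsto\Big(x,\ ap-\frac b3\big((u+x)^3-u^3\big)\Big)$$
is an automorphism of the Engel group which replaces $y$ by $ay+bx$. After applying it, we may assume that $y_s\leq1$ on $S$, and that $0$ is a convex combination of the numbers $x_s$ for $s$ in
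$$F=\{s\in S\mid y_s=1\}.$$
If a word of length $L$ represents $\gamma$ and has $k$ letters outside $F$, then
\begin{equation}\label{eqk}
0\leq k\leq C(L-y_\gamma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm5}(a)]
For each $s\in S$ there is a polynomial $P_s=-y_su^2+\cdots$ of degree at most $2$ such that
$$p_{s^t}(u)=\int_0^tP_s(u+\tau x_s)\,d\tau.$$
Consider the polytope of probability vectors $\lambda$ on $F$ with $\sum\lambda_sx_s=0$. For such $\lambda$, set $X_\lambda=\sum\lambda_s\log s$ and
$$P_\lambda(u)=\sum_s\lambda_sP_s(u)=M_\lambda-(u-u_\lambda)^2.$$
Then $d_S(\exp nX_\lambda)\leq n$, and the image of $\exp nX_\lambda$ is $(0,nP_\lambda)$. Let $\mu(u)=\max_\lambda P_\lambda(u)$ and $M=\max_u\mu(u)$. The maximum over $\lambda$ is attained at a vertex. So if $U$ is the finite set of the $u_\lambda$ for the vertices $\lambda$, then
\begin{equation}\label{eqmu}
\mu(u)\leq M-\dist(u,U)^2.
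\end{equation}

We claim that there is a continuous function $\psi$ with $|\psi(u)|\leq C(1+|u|)$ and
\begin{equation}\label{eqpsi}
P_s\leq\mu+x_s\psi\quad\text{for all }s\in F.
\end{equation}
For $x_s=0$ this holds by the definition of $\mu$. For $s,s'\in F$ with $x_s>0>x_{s'}$, the vector $\lambda$ supported on $\{s,s'\}$ gives
$$(P_s-\mu)/x_s\leq(P_{s'}-\mu)/x_{s'}.$$
Both sides are piecewise affine. We let $\psi$ be the maximum of the left hand sides. If no $x_s$ is positive, we take the minimum of the right hand sides, and if all $x_s$ vanish we take $\psi=0$. This proves the claim.

Since $\Gamma$ is countable, we can choose $\alpha\in\R$ such that $\Omega=\{\alpha+x_\gamma\mid\gamma\in\Gamma\}$ is disjoint from $U$. Choose $\lambda$ with $M_\lambda=M$, and $h\in N$ with $\alpha+x_h=u_\lambda$. Let $\gamma_n\in\Gamma$ be at bounded distance from $h\exp(nX_\lambda)$. Then
$$d_S(\gamma_n)\leq n+O(1),\quad x_{\gamma_n}=O(1),\quad y_{\gamma_n}=n+O(1),\quad p_{\gamma_n}(\alpha)=Mn+O(1).$$

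Suppose that $\rho_S-d_S$ is bounded. By (\ref{eqk}), a shortest word for $\gamma_n$ has length $L=n+O(1)$ and boundedly many letters outside $F$. Let $s(t)$ be its $i$-th letter for $t\in[i-1,i)$. Set $u(t)=\alpha+\int_0^tx_{s(\tau)}d\tau$ and $R=\max|u(t)|$. By (\ref{eqmu}) and (\ref{eqpsi}),
\begin{align*}
p_{\gamma_n}(\alpha)&=\int_0^LP_{s(t)}(u(t))\,dt\\
&\leq ML-\int_0^L\dist(u(t),U)^2dt+\int_\alpha^{u(L)}\psi+C(1+R^2).
\end{align*}
Since $u(L)$ is bounded, $\int_0^L\dist(u(t),U)^2dt\leq C(1+R^2)$. On the other hand, $u$ is Lipschitz and starts at $\alpha$, so this integral is at least $cR^3-C$. Hence $R$ and the integral are bounded independently of $n$.

Each letter with $x_s\neq0$ contributes at least a fixed positive amount to the integral, so there are boundedly many such letters. During all the other letters, $u(t)$ lies in a fixed finite subset of $\Omega$. So these letters also contribute a fixed positive amount each. This is impossible as $n\to\infty$.
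\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}(b)]
Now $\{x_\gamma\mid\gamma\in\Gamma\}$ is a discrete subgroup of $\R$. Indeed, $\{x=0\}$ is the centralizer of the commutator subgroup of the Engel group, so it is a rational subgroup for every lattice. For a non-empty word $v$ in the letters of $F$, the polynomial $p_v$ has a unique maximum point. There are countably many such words, so we can choose $\alpha$ such that $\Omega=\{\alpha+x_\gamma\mid\gamma\in\Gamma\}$ contains none of these points.

Consider the directed graph on $\Omega$ which has, for each $u\in\Omega$ and $s\in F$, an edge from $u$ to $u+x_s$ of weight
$$p_s(u)=-u^2+O(1+|u|).$$
It has cycles, since $0$ is a convex combination of the commensurable numbers $x_s$. The vertices of a simple cycle are distinct points of the discrete set $\Omega$. So only finitely many simple cycles have mean weight above a given number. Let $M$ be the largest mean weight. It is attained by a word $v$ of some length $\ell$, with $x_v=0$, read from some $u_0\in\Omega$. Thus $p_v(u_0)=M\ell$. By the choice of $\alpha$, there are $u_1\in\R$ and $\delta>0$ such that
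$$p_v(u_1)=M\ell+\delta.$$

We claim that if a word of length $L$ represents $\gamma$ and has $k$ letters outside $F$, then
\begin{equation}\label{eqclaim}
p_\gamma(\alpha)\leq ML+C(k+1)^3.
\end{equation}
Read the word from $\alpha$, so that $p_\gamma(\alpha)$ is the sum of the numbers $p_s(u)$, where $u$ is the position at which the letter $s$ is read. Every walk in the graph splits into simple cycles and a simple path. So a walk of length $L'$ has weight at most $ML'+C_0$, where
$$C_0=\sum_{u\in\Omega}\max_{s\in F}\,(p_s(u)-M)_+<\infty.$$
Fix $R_0$ such that $p_s(u)-M+C_0\leq-\frac12u^2$ for $s\in F$ and $|u|\geq R_0$. Call a letter of the word \emph{far} if it belongs to $F$ and is read at a position $u$ with $|u|\geq R_0$. Cut the word at the far letters and at the letters outside $F$. If $R$ is the largest value of $|u|$ along the word, we obtain
$$p_\gamma(\alpha)-ML\leq C(k+1)(1+R^2)-\frac12\sum_{\text{far letters}}u^2.$$
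Suppose that $R\geq C_1(k+1)$ for a large constant $C_1$. Then at least $cR$ far letters are read at positions with $|u|\geq R/2$, where $c$ does not depend on $C_1$. So the right hand side is negative. If $R<C_1(k+1)$, it is at most $C(k+1)^3$. This proves (\ref{eqclaim}).

Choose $h\in N$ with $\alpha+x_h=u_1$, and let $\gamma_n\in\Gamma$ be at bounded distance from $h\overline v^{\,n}$. Then
$$y_{\gamma_n}=\ell n+O(1),\qquad p_{\gamma_n}(\alpha)=M\ell n+\delta n+O(1).$$
Both $\gamma_n$ and $\overline v^{\,n}$ lie in $B_S(Cn)$. Let $\epsilon_n$ be the maximum of $|\rho_S-d|$ on this ball. Since $d$ is left invariant and bounded on compact sets,
$$\rho_S(\gamma_n)\leq d(\gamma_n)+\epsilon_n\leq d(\overline v^{\,n})+\epsilon_n+C\leq\ell n+2\epsilon_n+C.$$
By (\ref{eqk}), a shortest word for $\gamma_n$ satisfies $|L-\ell n|+k\leq C(1+\epsilon_n)$. Now (\ref{eqclaim}) gives $\delta n\leq C(1+\epsilon_n)^3$, as required.
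\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The group $N$ is the product, over the archimedean completions $K_v$ of $K$, of the metabelian groups $K_v\ltimes\{p\in K_v[u]\mid\deg p<r\}$. If all $K_v$ are equal to $\C$, then Theorem \ref{thm3}(b) applies to every $S$. If some $K_v$ is $\R$, then $(x,p)\mapsto(x,p^{(r-3)})$ maps that factor onto the Engel group, and Theorem \ref{thm5}(a) applies.
\end{proof}

\end{document}
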